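\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\sd}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tev}{\widetilde{\mathrm{ev}}}
\newcommand{\tcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\tzz}{\mathsf{t}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\title{Ambidexterity as a relation in pivotal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

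\begin{document}

\begin{abstract}
Geer, Patureau-Mirand, and Virelizier showed that an ambidextrous or spherical trace on a class of objects of a pivotal category extends uniquely to a trace on the ideal generated by the class. We give a short proof, covering the one-sided and two-sided cases at once. It treats ambidexterity as a relation between two linear forms and uses three elementary properties of this relation. We also recover the associated invariants of planar and spherical graphs.
\end{abstract}

\maketitle

\section*{Introduction}

In non-semisimple quantum topology, the categorical trace is commonly replaced by a modified trace, which is defined only on an ideal of objects. A basic source of such traces is the extension theorem of Geer, Patureau-Mirand, and Virelizier \cite[Theorems 10 and 13]{GPV}. The purpose of this note is to simplify its proof.

Let $\oo$ be a class of objects of a pivotal $\kk$-category $\cat$, and let $t=\{t_X\colon\End_\cat(X)\to\kk\}_{X\in\oo}$ be a family of linear forms. We prove the following results of \cite{GPV}, with no additional hypothesis.
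\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\item The family $t$ extends to a left (resp.\ right) trace on the left (resp.\ right) ideal generated by $\oo$ if and only if it is left (resp.\ right) ambidextrous. It extends to a trace on the ideal generated by $\oo$ if and only if it is spherical. These extensions are unique.
\item One-sided traces give isotopy invariants of admissible planar graphs and of suitably colored spherical graphs. Two-sided traces give isotopy invariants of all admissible spherical graphs.
\end{enumerate}

The substance of (i) is existence. An object of the ideal is a retract of a tensor multiple of some $X\in\oo$, and each such retraction induces from $t_X$ a candidate for the extension. In \cite[Sections 4.5 and 4.6]{GPV} it is checked that the candidate is independent of the retraction, and then that it is cyclic. Each check requires a diagram which interlaces two retractions, and both are carried out again for two-sided ideals.

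We avoid these four diagrams by showing that the \emph{hypothesis} of the theorem passes to the induced forms. The ambidexterity equation involves two forms $s$ and $s'$; write $s\sim s'$ when it holds. This relation is symmetric, it persists when $s'$ is replaced by an induced form, and it implies $s(\beta\alpha)=s'(\alpha\beta)$. By the first two properties, any two candidates are related. By the third, they coincide if they live on the same object, and they satisfy cyclicity in general. The partial trace property follows in the same way. No computation involves more than one retraction, and the one-sided and two-sided theorems have the same proof.

The formula for the extension, which is forced by uniqueness, is that of \cite{GPV}; its ribbon version is due to Geer, Kujawa, and Patureau-Mirand \cite{GKP1}. The closest precedent for our argument is \cite[Lemma 2]{GPT}, where Geer, Patureau-Mirand, and Turaev use Hopf links to transfer ambidexterity between simple objects of a ribbon category. Other constructions of modified traces apply to particular ideals: see \cite{BBG,FG} for projective modules and \cite{GKP2} for ideals defined by trace tuples. The skein-theoretic results of \cite{CGP,RST} identify traces already defined on an ideal with linear forms on skein modules.

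Section~\ref{S:piv} collects the rules for partial traces. In Section~\ref{S:traces} we define the relation $\sim$ and show that it holds between the members of a trace. Section~\ref{S:graphs} derives (ii) from this fact. The arguments of these two sections are adapted from \cite{GPV} and are included for completeness. The new argument is in Section~\ref{S:ext}, which proves (i) and is independent of Section~\ref{S:graphs}.

In what follows, $\kk$ is any commutative ring.

\section{Pivotal categories}\label{S:piv}

\subsection{Conventions}
Let $\cat$ be a pivotal $\kk$-category. Thus $\cat$ is strict monoidal, its composition and tensor product are $\kk$-bilinear, $\End(\unit)=\kk$, and it has left and right dualities
\begin{align*}
\ev_X&\colon X^*\otimes X\to\unit, & \coev_X&\colon\unit\to X\otimes X^*,\\
\tev_X&\colon X\otimes X^*\to\unit, & \tcoev_X&\colon\unit\to X^*\otimes X
\end{align*}
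inducing the same monoidal dual functor. This functor is fully faithful. We write $\phi_X\colon X\to X^{**}$ for the pivotal isomorphism, and we suppress the canonical isomorphisms $(X\otimes Y)^*\simeq Y^*\otimes X^*$ and $\unit^*\simeq\unit$. Reversing the tensor product gives a pivotal $\kk$-category $\cat^\rev$ in which left and right are exchanged.

The only result we import is the Penrose calculus (see \cite[Chapter 2]{TV}): a $\cat$-colored ribbon graph $T$ in $\R\times[0,1]$ represents a morphism $F(T)$ of $\cat$, which is unchanged by isotopies fixing the boundary.

\subsection{Partial traces}
For $f\colon A\otimes U\to A\otimes V$ and $g\colon U\otimes B\to V\otimes B$, the partial traces are the morphisms $U\to V$ given by
\begin{align*}
\tr_l^A(f)&=(\ev_A\otimes\id)(\id\otimes f)(\tcoev_A\otimes\id),\\
\tr_r^B(g)&=(\id\otimes\tev_B)(g\otimes\id)(\id\otimes\coev_B).
\end{align*}
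Left and right partial traces commute with each other, and with composition by morphisms acting on the untraced factors. A partial trace over a tensor product can be taken one factor at a time, and $\tr_l^\unit$ and $\tr_r^\unit$ are identity maps. For $q\colon U\to A$ and $h\colon A\otimes V\to U\otimes V$, sliding $q$ along the closed strand gives
\begin{equation}\label{slide}
\tr_l^A\bigl((q\otimes\id)h\bigr)=\tr_l^U\bigl(h(q\otimes\id)\bigr).
\end{equation}
Rotation by $\pi$ gives
\begin{equation}\label{dual}
\tr_l^A(f)^*=\tr_r^{A^*}(f^*),\qquad \tr_r^B(g)^*=\tr_l^{B^*}(g^*).
\end{equation}
For $\alpha\in\End(X)$, straightening a strand gives
\begin{gather}
\tr_r^{X^*}(\coev_X\tev_X)=\id_X,\qquad
\tr_l^X\bigl((\alpha\otimes\id)\coev_X\tev_X\bigr)=\alpha^*,\label{zig}\\
\tr_l^{X^*}\bigl((\alpha^*\otimes\id)\tcoev_X\ev_X\bigr)=\alpha.\label{zag}
\end{gather}

\section{Traces on ideals}\label{S:traces}

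\subsection{Ideals and traces}
To handle both cases together, fix a class of objects $\sd$ equal to either
\[
\{\unit\}\quad\text{(the \emph{left case})}\qquad\text{or}\qquad
\mathrm{Ob}(\cat)\quad\text{(the \emph{two-sided case}).}
\]
In both cases $\sd$ contains $\unit$ and is stable under tensor products and duals.

An object $U$ is a \emph{retract} of $W$ if $pq=\id_U$ for some $p\colon W\to U$ and $q\colon U\to W$. An \emph{$\sd$-ideal} is a class of objects $\ideal$ which is closed under retracts and contains $A\otimes U\otimes B$ whenever $U\in\ideal$, $A\in\cat$, and $B\in\sd$. An \emph{$\sd$-trace} on $\ideal$ is a family of linear forms $\tzz=\{\tzz_U\colon\End(U)\to\kk\}_{U\in\ideal}$ with
\begin{align}
\tzz_U(\beta\alpha)&=\tzz_V(\alpha\beta),\label{cyc}\\
\tzz_{A\otimes U\otimes B}&=\tzz_U\circ\tr_l^A\tr_r^B\label{ptr}
\end{align}
for all $U,V\in\ideal$, $\alpha\colon U\to V$, $\beta\colon V\to U$, $A\in\cat$, and $B\in\sd$.

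In the left case these are the \emph{left ideals} and \emph{left traces} of \cite{GPV}. In the two-sided case they are its \emph{ideals} and \emph{traces}. Right ideals and right traces are the left ones of $\cat^\rev$. So every right-handed statement follows from the left-handed one, and we omit it.

\subsection{Compatible forms}
To an endomorphism $f$ of $X'\otimes Y\otimes X^*$ we attach
\[
R(f)=\tr_r^{Y\otimes X^*}(f)\in\End(X'),\qquad
L(f)=\phi_X^{-1}\,\tr_l^{X'\otimes Y}(f)^*\,\phi_X\in\End(X).
\]
Equivalently, $L(f)$ is the unique endomorphism of $X$ such that
\begin{equation}\label{L}
L(f)^*=\tr_l^{X'\otimes Y}(f).
\end{equation}

A \emph{form on $X$} will mean a $\kk$-linear map $\End(X)\to\kk$. Given forms $s$ on $X$ and $s'$ on $X'$, we say that $s$ is \emph{compatible} with $s'$, and write $s\sim s'$, if
\begin{equation}\label{ambi}
s\bigl(L(f)\bigr)=s'\bigl(R(f)\bigr)\quad
\text{for all $Y\in\sd$ and $f\in\End(X'\otimes Y\otimes X^*)$.}
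\end{equation}
This relation need not be reflexive or transitive.

\begin{lemma}\label{L:nec}
If $\tzz$ is an $\sd$-trace on an $\sd$-ideal $\ideal$, then $\tzz_X\sim\tzz_{X'}$ for all $X,X'\in\ideal$.
\end{lemma}

\begin{proof}
Take $Y$ and $f$ as in \eqref{ambi}, and put $W=X'\otimes Y\in\ideal$. The morphisms
\[
a=\id_W\otimes\ev_X,\qquad b=(f\otimes\id_X)(\id_W\otimes\tcoev_X)
\]
go between $W\otimes X^*\otimes X\in\ideal$ and $W$. We have $ab=\tr_r^{X^*}(f)$. By \eqref{L}, we also have $\tr_l^W(ba)=(L(f)^*\otimes\id)\tcoev_X\ev_X$, so $\tr_l^{W\otimes X^*}(ba)=L(f)$ by \eqref{zag}. Now \eqref{cyc} and \eqref{ptr} give
\[
\tzz_X\bigl(L(f)\bigr)=\tzz_{W\otimes X^*\otimes X}(ba)=\tzz_W(ab)=\tzz_{X'}\bigl(R(f)\bigr).\qedhere
\]
\end{proof}

\section{Invariants of closed graphs}\label{S:graphs}

\subsection{Cutting presentations}
A \emph{1-1-graph} is a $\cat$-colored ribbon graph $T$ in $\R\times[0,1]$ with one input and one output, having the same color $V$ and orientation $\ep=\pm$. Then $F(T)$ is an endomorphism of $X_T=V^\ep$, where $V^+=V$ and $V^-=V^*$. Joining the two ends on the left gives a planar graph $\cl_l(T)$. Viewed in $S^2=\R^2\cup\{\infty\}$ it is denoted $\cl(T)$, and there it is isotopic to the right closure of $T$.

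\begin{theorem}[{\cite[Theorems 5 and 6]{GPV}}]\label{T:graphs}
Let $\tzz$ be a left trace on a left ideal $\ideal$, and let $T_0,T_1$ be 1-1-graphs with $X_{T_0},X_{T_1}\in\ideal$. Then
\[
\tzz_{X_{T_0}}\bigl(F(T_0)\bigr)=\tzz_{X_{T_1}}\bigl(F(T_1)\bigr)
\]
in each of the following situations:
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item $\cl_l(T_0)$ and $\cl_l(T_1)$ are isotopic in $\R^2$;
\item $\cl(T_0)$ and $\cl(T_1)$ are isotopic in $S^2$, and $\tzz$ is a trace on a two-sided ideal;
\item $\cl(T_0)$ and $\cl(T_1)$ are isotopic in $S^2$, and their edges are colored in
\[
\mathsf{A}=\{V\in\ideal\mid V^*\in\ideal\text{ and }\tzz_V(\alpha)=\tzz_{V^*}(\alpha^*)\text{ for all }\alpha\in\End(V)\}.
\]
\end{enumerate}
\end{theorem}

In particular, a two-sided trace defines an invariant of spherical graphs having an edge colored in $\ideal$. By Part (b), this invariant agrees with both the left and the right planar invariants.

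\subsection{Proof of Theorem~\ref{T:graphs}}
We use the cutting paths of \cite[Section 3.2]{GPV}. Let $\Gamma$ be a spherical graph. Let $\gamma$ be an embedded oriented arc which ends off $\Gamma$ at both extremities, avoids the coupons, and is transverse to the edges. The complement of a thin neighborhood of $\gamma$ is a box, with the start of $\gamma$ on its left, the end of $\gamma$ on its right, and the two banks of $\gamma$ as top and bottom. Let $\Gamma_\gamma$ be the part of $\Gamma$ in this box. Removing an initial (resp.\ final) segment of $\gamma$ closes the corresponding strands of $\Gamma_\gamma$ on the left (resp.\ right). Replacing $\gamma$ by the reversed arc $\bar\gamma$ rotates $\Gamma_\gamma$ by $\pi$.

Call $\gamma$ a \emph{cut} if it meets $\Gamma$ exactly once. In all three situations, the given isotopy lets us write $T_i=\Gamma_{\gamma_i}$ for two cuts $\gamma_0,\gamma_1$ of a single graph $\Gamma$. After shrinking the cuts and sliding them along their edges, we may assume that they are disjoint. Join the end of $\gamma_0$ to the end of $\gamma_1$ by an arc $\delta$ such that $\gamma_0$, $\delta$, $\bar\gamma_1$, traversed in this order, form an arc $\gamma$ as above. Then $\Gamma_\gamma$ represents a morphism
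\[
f\in\End(X_{T_0}\otimes Y\otimes X_{T_1}^*),
\]
where $Y$ records the crossings of $\delta$ with $\Gamma$, and where we identify $V$ with $V^{**}$ by $\phi_V$ if $X_{T_1}=V^*$. Shortening $\gamma$ to $\gamma_0$ gives $R(f)=F(T_0)$. Shortening it to $\bar\gamma_1$ gives $L(f)^*=F(T_1)^*$, that is, $L(f)=F(T_1)$.

Part (b) is therefore the two-sided case of Lemma~\ref{L:nec}. If both cuts end in the same face of $\Gamma$, we can choose $\delta$ inside this face. Then $Y=\unit$, and the left case of the lemma applies. This proves Part (a), where both cuts end in the face containing $\infty$.

In Part (c), every cut $\gamma$ has a value $\tzz(F(\Gamma_\gamma))$, and we have just seen that this value depends only on the face where $\gamma$ ends. By the definition of $\mathsf{A}$, the cuts $\gamma$ and $\bar\gamma$ have the same value. Hence the faces on the two sides of an edge give the same value. Any two faces are joined by a path which avoids the coupons and is transverse to the edges, so all cuts have the same value.\qed

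\section{Traces from classes of objects}\label{S:ext}

\subsection{Ambidextrous and spherical traces}
Let $\oo$ be a class of objects. The $\sd$-ideal $\ideal_\oo$ that it generates consists of the retracts of the objects $A\otimes X\otimes B$ with $A\in\cat$, $X\in\oo$, and $B\in\sd$.

A family of forms $t=\{t_X\}_{X\in\oo}$ is \emph{$\sd$-ambidextrous} if $t_X\sim t_{X'}$ for all $X,X'\in\oo$. In the left case this is precisely the definition of a \emph{left ambidextrous trace} in \cite{GPV}. In the two-sided case it is the definition of a \emph{spherical trace}.

\begin{theorem}[{\cite[Theorems 10 and 13]{GPV}}]\label{T:main}
A family of forms $t=\{t_X\}_{X\in\oo}$ extends to an $\sd$-trace on $\ideal_\oo$ if and only if it is $\sd$-ambidextrous. The extension is unique.
\end{theorem}

The proof is given in Section~\ref{SS:proof}.

\begin{corollary}
A family of forms on an $\sd$-ideal is an $\sd$-trace if and only if it is $\sd$-ambidextrous. Moreover, a family of forms on any class $\oo$ is spherical in $\cat$ if and only if it is spherical in $\cat^\rev$.
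\end{corollary}

\begin{proof}
The first claim is the case $\oo=\ideal_\oo$ of the theorem. The second, which is \cite[Lemma 12]{GPV}, holds because $\cat$ and $\cat^\rev$ have the same two-sided ideals and traces.
\end{proof}

\subsection{Properties of compatibility}
Let $s$ be a form on $X$. Suppose that $A\in\cat$ and $B\in\sd$, and that $p\colon A\otimes X\otimes B\to U$ and $q\colon U\to A\otimes X\otimes B$ satisfy $pq=\id_U$. We say that the form
\begin{equation}\label{ind}
\alpha\longmapsto s\bigl(\tr_l^A\tr_r^B(q\alpha p)\bigr)
\end{equation}
on $U$ is \emph{induced} from $s$.

\begin{lemma}\label{L:key}
Let $s$ and $s'$ be forms on $X$ and $X'$ such that $s\sim s'$. Then:
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}
\item $s'\sim s$.
\item $s\sim s''$ for every form $s''$ induced from $s'$.
\item $s(\beta\alpha)=s'(\alpha\beta)$ for all $\alpha\colon X\to X'$ and $\beta\colon X'\to X$. In particular, $s=s'$ if $X=X'$.
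\end{enumerate}
\end{lemma}

\begin{proof}
For Part (a), let $Y\in\sd$ and $f\in\End(X\otimes Y\otimes X'^*)$. Rotating $f$ by $\pi$ gives
\[
g=(\phi_{X'}^{-1}\otimes\id)f^*(\phi_{X'}\otimes\id)\in\End(X'\otimes Y^*\otimes X^*).
\]
By \eqref{dual} we have $R(g)=L(f)$. By \eqref{slide} and \eqref{dual} we have $L(g)^*=R(f)^*$. Hence
\[
s'(L(f))=s'(R(g))=s(L(g))=s(R(f)).
\]

For Part (b), let $s''$ be the form on $U$ induced from $s'$ by $A,B,p,q$. Given $Y\in\sd$ and $f\in\End(U\otimes Y\otimes X^*)$, put
\[
g=\tr_l^A\bigl((q\otimes\id)f(p\otimes\id)\bigr)\in\End\bigl(X'\otimes(B\otimes Y)\otimes X^*\bigr).
\]
Then $R(g)=\tr_l^A\tr_r^B(qR(f)p)$. Since $pq=\id_U$, Equations \eqref{L} and \eqref{slide} give
\[
L(g)^*=\tr_l^{A\otimes X'\otimes B\otimes Y}\bigl((q\otimes\id)f(p\otimes\id)\bigr)=\tr_l^{U\otimes Y}(f)=L(f)^*.
\]
As $B\otimes Y\in\sd$, we obtain
\[
s(L(f))=s(L(g))=s'(R(g))=s''(R(f)).
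\]

For Part (c), apply \eqref{ambi} with $Y=\unit$ to
\[
f=(\alpha\otimes\id)\,\coev_X\tev_X\,(\beta\otimes\id)\in\End(X'\otimes X^*).
\]
By \eqref{slide} and \eqref{zig}, we have $L(f)=\beta\alpha$ and $R(f)=\alpha\beta$. The last assertion is the case $\beta=\id_X$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}
Suppose first that $\tzz$ is an $\sd$-trace on $\ideal_\oo$ extending $t$. Then $t$ is $\sd$-ambidextrous by Lemma~\ref{L:nec}. Moreover $\tzz$ is determined by $t$: if $p,q$ exhibit $U$ as a retract of $A\otimes X\otimes B$ with $X\in\oo$ and $B\in\sd$, then
\[
\tzz_U(\alpha)=\tzz_U(\alpha pq)=\tzz_{A\otimes X\otimes B}(q\alpha p)=t_X\bigl(\tr_l^A\tr_r^B(q\alpha p)\bigr).
\]

Suppose now that $t$ is $\sd$-ambidextrous, and consider all the forms induced from members of $t$. They include the $t_X$ themselves, and the objects on which they live are exactly those of $\ideal_\oo$. Any two of them are compatible. Indeed, if $s$ is induced from $t_X$ and $s'$ from $t_{X'}$, then Parts (b), (a), (b) of Lemma~\ref{L:key} give in turn
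\[
t_X\sim t_{X'}\ \Longrightarrow\ t_X\sim s'\ \Longrightarrow\ s'\sim t_X\ \Longrightarrow\ s'\sim s.
\]
By Part (c), each $U\in\ideal_\oo$ therefore carries exactly one induced form $\tzz_U$, and these forms satisfy \eqref{cyc}. In particular $\tzz_X=t_X$ for $X\in\oo$.

Finally, let $W=A\otimes U\otimes B$ with $U\in\ideal_\oo$, $A\in\cat$, and $B\in\sd$. Since $\tzz_W\sim\tzz_U$, Part (b) with $p=q=\id_W$ gives $\tzz_W\sim\tzz_U\circ\tr_l^A\tr_r^B$. These two forms live on the same object, so they are equal by Part (c). This is \eqref{ptr}.\qed

\begin{rem}
No sums or scalars occur in the proofs. Theorems~\ref{T:graphs} and~\ref{T:main} thus hold in any pivotal category, for families of maps from endomorphism monoids to a fixed set.
\end{rem}

\begin{thebibliography}{GKP2}

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet, and A. M. Gainutdinov, \emph{Modified trace is a symmetrised integral}, arXiv:1801.00321.

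\bibitem[CGP]{CGP} F. Costantino, N. Geer, and B. Patureau-Mirand, \emph{Admissible skein modules}, arXiv:2302.04493.

\bibitem[FG]{FG} A. F. Fontalvo Orozco and A. M. Gainutdinov, \emph{Module traces and Hopf group-coalgebras}, arXiv:1809.01122.

\bibitem[GKP1]{GKP1} N. Geer, J. Kujawa, and B. Patureau-Mirand, \emph{Generalized trace and modified dimension functions on ribbon categories}, Selecta Math. (N.S.) 17 (2011), 453--504; arXiv:1001.0985.

\bibitem[GKP2]{GKP2} N. Geer, J. Kujawa, and B. Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, arXiv:1809.00499.

\bibitem[GPT]{GPT} N. Geer, B. Patureau-Mirand, and V. Turaev, \emph{Modified quantum dimensions and re-normalized link invariants}, Compos. Math. 145 (2009), 196--212; arXiv:0711.4229.

\bibitem[GPV]{GPV} N. Geer, B. Patureau-Mirand, and A. Virelizier, \emph{Traces on ideals in pivotal categories}, Quantum Topol. 4 (2013), 91--124; arXiv:1103.1660.

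\bibitem[RST]{RST} I. Runkel, C. Schweigert, and Y. H. Tham, \emph{Excision for spaces of admissible skeins}, arXiv:2407.09302.

\bibitem[TV]{TV} V. Turaev and A. Virelizier, \emph{Monoidal categories and topological field theory}, Progress in Mathematics 322, Birkh\"auser, 2017.

\end{thebibliography}

\end{document}
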